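\documentclass[11pt,reqno]{amsart}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\ev}{\textup{ev}}
\newcommand{\od}{\textup{od}}

\begin{document}

\title[Singularities of stable harmonic maps to spheres]{Singularities of stable harmonic maps to spheres with arbitrary boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n=5$ and $n=6$, we prove that every singularity of a stable stationary harmonic map from an $n$-dimensional domain to the round $(n-1)$-sphere is modeled on the radial projection, up to an orthogonal transformation. X. Li recently obtained this conclusion for generic boundary data. We need no condition on the boundary data, and the result is new even for energy minimizing maps. It follows from a gap theorem for the first Jacobi eigenvalue of harmonic self-maps of spheres. The case $n=7$ is not settled here.

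We also prove Li's conjecture on rigidity at infinity for stationary maps: for every $n\geqslant3$, a stationary harmonic map from $\R^n$ to the $(n-1)$-sphere which has the radial projection as a blow-down is a translate of it. Together, the two results determine all entire stable stationary harmonic maps from $\R^n$ to the $(n-1)$-sphere for $4\leqslant n\leqslant6$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the singularities of harmonic maps into round spheres. Let $\Omega\subset\R^n$ be open. A map $u\in H^1_{\loc}(\Omega,\Sp^k)$ is a \textbf{stationary harmonic map} if it is critical for the Dirichlet energy under variations of both the target and the domain. It is \textbf{stable} if its second variation is non-negative. Energy minimizing maps have both properties. Precise definitions are recalled in Section \ref{s:prelim}.

The basic singular example is the \textbf{radial projection}
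$$p:\R^n\rightarrow\Sp^{n-1},\qquad p(x)=\frac{x}{|x|},$$
which minimizes energy for every $n\geqslant3$ \cite{JK,BCL,Lin,CG}. It is natural to ask whether maps from $n$-dimensional domains to $\Sp^{n-1}$ have any other singularity. The answer is no for minimizers when $n=3$, by H. Brezis, J.-M. Coron and E. H. Lieb \cite{BCL}, and for stable stationary maps when $n=4$, by T. Nakajima \cite{Nak06}. For $4\leqslant n\leqslant7$, X. Li \cite[Theorem 1.1(1)]{LiGeneric} proved that no other singularity of a stable stationary map occurs if the boundary value belongs to a suitable residual subset of $C^\infty(\p\Omega,\Sp^{n-1})$. His theorem leaves room for other singularities with exceptional boundary values.

We show that in dimensions five and six there are no exceptional boundary values.

\subsection{Main results for sphere targets}
\begin{thm}\label{thm:main}
Let $n\in\{5,6\}$, let $\Omega\subset\R^n$ be open, and let $u\in H^1_{\loc}(\Omega,\Sp^{n-1})$ be a stable stationary harmonic map. Then $\sing u$ is discrete, and every tangent map of $u$ at a singular point has the form
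$$h(x)=\mathscr O\,\frac{x}{|x|},\qquad\mathscr O\in O(n).$$
\end{thm}

In particular, every singularity has degree $\pm1$. By L. Simon's theorem \cite{Simon}, the matrix $\mathscr O$ depends only on the singular point. Since the statement is local, it also gives information on domains of any dimension.

\begin{cor}\label{cor:strata}
Let $k\in\{4,5\}$ and $n\geqslant k+2$, and let $u\in H^1_{\loc}(\Omega,\Sp^k)$ be a stable stationary harmonic map on an open set $\Omega\subset\R^n$. At every singular point outside a set of Hausdorff dimension at most $n-k-2$, the map $u$ has a tangent map $Px/|Px|$, where $P:\R^n\rightarrow\R^{k+1}$ is linear and $PP^{T}=\mathrm{Id}$.
\end{cor}

One would like Theorem \ref{thm:main} in the whole range of \cite[Theorem 1.1(1)]{LiGeneric}. We have neither proved nor disproved it for $n=7$. The obstacle is described at the end of Section \ref{s:gap}.

\subsection{A spectral gap for tangent links}
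For a smooth harmonic map $u:\Sp^m\rightarrow\Sp^m$, let $\lambda_1(u)$ be the lowest eigenvalue of the second variation of the energy. For $m\geqslant3$, Y. L. Xin \cite{Xin} showed that $\lambda_1(u)\leqslant-(m-2)$ unless $u$ is constant. Equality holds for isometries. Theorem \ref{thm:main} comes from the fact that all other maps stay a definite distance below this value.

\begin{thm}\label{thm:gap}
Let $m\geqslant3$ and $0\leqslant\kappa<2$. Assume that either $(m,\kappa)=(5,1)$, or
\begin{equation}\label{eq:condition}
(2-\kappa)\big(m^2-4-2\kappa(m+1)\big)>\frac{\kappa m(4m+6-\kappa)}{m+1}.
\end{equation}
If a smooth harmonic map $u:\Sp^m\rightarrow\Sp^m$ is neither constant nor an isometry, then
$$\lambda_1(u)<-(m-2)-\kappa.$$
In particular, $\lambda_1(u)<-(m-1)^2/4$ when $m=3,4,5$.
\end{thm}

The last assertion corresponds to $(m,\kappa)=(3,0)$, $(4,\frac14)$ and $(5,1)$. The number $-(m-1)^2/4$ is the threshold for stability of the homogeneous extension of $u$. Condition \eqref{eq:condition} also holds for $(m,\kappa)=(6,\frac56)$, and for any fixed $\kappa<2$ once $m$ is large. The case $\kappa=0$ recovers Nakajima's characterization of isometries by their Morse index \cite{Nak09}, which is the input for the sphere theorem of \cite{LiGeneric}.

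\subsection{Application: rigidity at infinity}
Li deduced from his theorem that, for $3\leqslant n\leqslant7$, an entire energy minimizing map with blow-down $p$ is a translate of $p$ \cite[Corollary 1.5]{LiGeneric}. He conjectured that both the bound on $n$ and minimality can be dropped. We prove this for stationary maps, by an argument independent of Theorem \ref{thm:gap}.

\begin{thm}\label{thm:infinity}
Let $n\geqslant3$ and let $u\in H^1_{\loc}(\R^n,\Sp^{n-1})$ be a stationary harmonic map. If $u(R_j\,\cdot)\rightarrow p$ in $H^1_{\loc}(\R^n)$ for some sequence $R_j\rightarrow\infty$, then $u=p(\cdot-x_0)$ for some $x_0\in\R^n$.
\end{thm}

In low dimensions, stability can then replace every assumption at infinity.

\begin{cor}\label{cor:liouville}
Let $4\leqslant n\leqslant6$. A stable stationary harmonic map $u\in H^1_{\loc}(\R^n,\Sp^{n-1})$ is either constant or equal to $\mathscr Op(\cdot-x_0)$ for some $\mathscr O\in O(n)$ and $x_0\in\R^n$.
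\end{cor}

\subsection{Proof strategy}
We use two families of sections along a harmonic map $u:\Sp^m\rightarrow\Sp^m$. The first consists of the conformal fields of the target, corrected by rotations to account for the mean of $u$. The second consists of the images under $du$ of the conformal fields of the domain, which are eigensections by \cite{Xin}. The rotation correction, the use of the first spherical harmonic coefficients of $u$, and the pairing of the two families are taken from Li's work \cite{LiOptimal}. There they exclude stable cones whose link has smaller dimension than the target.

In our setting a stable cone exists, so the estimates must be sharp for isometries. There are two new steps.
\begin{itemize}
\item For each singular value of the first harmonic coefficient matrix, we choose a difference of the two families which vanishes when $u$ is an isometry. We use the resulting inequalities both one at a time and summed. This proves Theorem \ref{thm:gap} under \eqref{eq:condition}.
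\item For $m=5$ we add the target conformal fields multiplied by a quadratic spherical harmonic. The stress-energy identity shows that if $u$ varies little in some direction, then its energy density is large near the corresponding poles. The multiplier detects this concentration.
\end{itemize}

For Theorem \ref{thm:infinity}, we center each large ball so as to maximize its energy. This removes the translation mode and leads to a differential inequality for the density deficit. The resulting decay is fast enough to force equality, on all of $\R^n$, in the pointwise inequality behind F. Lin's proof \cite{Lin} that $p$ is minimizing.

\subsection{History and related results}
R. Schoen and K. Uhlenbeck developed the partial regularity theory of minimizers \cite{SU82} and applied the second variation to sphere targets \cite{SU84}. For stationary maps into spheres, $\epsilon$-regularity is due to L. C. Evans \cite{Evans}. M.-C. Hong and C. Wang \cite{HW} proved compactness of stable stationary maps into $\Sp^k$, $k\geqslant3$. The dimension bounds for their singular sets were improved by F. Lin and C. Wang \cite{LW} and brought to their optimal form by Li \cite{LiOptimal}.

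Far less is known about which tangent maps occur. M. Gianocca, A. Guerra and D. Ziener \cite{GGZ} recently classified the regular minimizing tangent maps from $\R^3$ and $\R^4$ into complex projective spaces. They list \cite{BCL} and \cite{Nak06} as the only earlier classifications. Harmonicity alone is not enough in Theorem \ref{thm:main}: P. Bizo\'n and T. Chmaj \cite{BC} found infinitely many harmonic self-maps of $\Sp^m$ for $3\leqslant m\leqslant6$. For minimizers with $n=3$, the rigidity of entire maps goes back to F. Almgren and E. H. Lieb \cite{AL}; see also \cite{MP}.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects the results we quote and some integral identities. Theorem \ref{thm:gap} is proved in Section \ref{s:gap}, and Theorem \ref{thm:infinity} in Section \ref{s:infinity}. Section \ref{s:proofs} derives Theorem \ref{thm:main} and the two corollaries.

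\section{Preliminaries}\label{s:prelim}

\subsection{Stable stationary harmonic maps}
A map $u\in H^1_{\loc}(\Omega,\Sp^k)$ is stationary harmonic if it solves $\Delta u+|\nabla u|^2u=0$ weakly and the tensor $|\nabla u|^2\delta_{\alpha\beta}-2\langle\p_\alpha u,\p_\beta u\rangle$ is weakly divergence free. It is stable if
$$\int_\Omega|\nabla X|^2-|\nabla u|^2|X|^2\geqslant0$$
for all compactly supported $X\in H^1\cap L^\infty(\Omega,\R^{k+1})$ with $\langle X,u\rangle=0$. The singular set $\sing u$ is the complement of the largest open set on which $u$ is smooth. A \textbf{tangent map} at $x_0$ is a limit of $u(x_0+r_j\,\cdot)$ with $r_j\rightarrow0$. The \textbf{link} of a $0$-homogeneous map is its restriction to the unit sphere.

For a stationary map, put
$$\Theta_u(y,R)=\frac{R^{2-n}}{|\Sp^{n-1}|}\int_{B_R(y)}|\nabla u|^2.$$
The monotonicity formula states that
\begin{equation}\label{eq:monotonicity}
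\Theta_u(y,R)-\Theta_u(y,r)=\frac{2}{|\Sp^{n-1}|}\int_{B_R(y)\setminus B_r(y)}|x-y|^{2-n}|\p_\nu u|^2,
\end{equation}
where $\nu=(x-y)/|x-y|$. We use the following published results.

\begin{prop}\label{prop:known}
Let $\Omega\subset\R^n$ be open.
\begin{enumerate}
\item (\cite{Evans}) There is $\epsilon_*>0$ such that a stationary harmonic map into $\Sp^k$ with $\Theta_u(y,r)\leqslant\epsilon_*$ is smooth on $B_{r/2}(y)$, with scale invariant bounds on all derivatives. Moreover, $\mathcal H^{n-2}(\sing u)=0$.
\item (\cite{HW}) If $k\geqslant3$, a sequence of stable stationary harmonic maps into $\Sp^k$ with locally bounded energy subconverges strongly in $H^1_{\loc}$ to a stable stationary harmonic map.
\item (\cite{LW}) If $3\leqslant k\leqslant5$ and $n\geqslant k+1$, the singular set of a stable stationary harmonic map into $\Sp^k$ has Hausdorff dimension at most $n-k-1$.
\item (\cite{SU84}) If a $0$-homogeneous stable harmonic map on $\R^n$ has a smooth link $u$, then $\lambda_1(u)\geqslant-(n-2)^2/4$.
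\end{enumerate}
\end{prop}

\subsection{Conventions}
In the rest of this section and in Sections \ref{s:gap} and \ref{s:infinity}, we write $n=m+1$. Integrals with no indicated domain are taken over $\Sp^m$ with respect to its invariant \emph{probability} measure, and $\|\cdot\|$ is the corresponding $L^2$ norm. We set $E(u)=\int|\nabla u|^2$. Spherical harmonics of degree $\ell$ have eigenvalue $\ell(\ell+m-1)$, and
\begin{equation}\label{eq:moments}
\int x_ix_j=\frac{\delta_{ij}}{n},\qquad\int x_i^2x_j^2=\frac{1+2\delta_{ij}}{n(n+2)}.
\end{equation}

\subsection{Second variation of a link}
Let $u=(u_1,\dots,u_n):\Sp^m\rightarrow\Sp^m$ be smooth and harmonic. A \textbf{section} is a smooth map $X:\Sp^m\rightarrow\R^n$ with $\langle X,u\rangle=0$. We set
$$I(X,Y)=\int\langle\nabla X,\nabla Y\rangle-|\nabla u|^2\langle X,Y\rangle,\qquad\lambda_1(u)=\inf_{X\ne0}\frac{I(X,X)}{\|X\|^2}.$$
With $e_1,\dots,e_n$ the standard basis of $\R^n$, define the sections
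$$V_j=e_j-u_ju,\qquad Z_j=du(\nabla x_j).$$
Note that $\sum_j|Z_j|^2=|\nabla u|^2$. The next identities are classical.

\begin{lem}\label{lem:identities}
Let $X$ be a section, $A$ a skew-symmetric matrix, $\psi,\chi$ smooth functions, and $a\in\R^n$ a unit vector. Then
\begin{gather}
I(Au,X)=0,\qquad I(Z_j,X)=-(m-2)\int\langle Z_j,X\rangle,\label{eq:eigen}\\
I(V_j,V_j)=3\int|\nabla u_j|^2-E(u),\qquad\int|\nabla\langle u,a\rangle|^2\leqslant\frac12E(u),\label{eq:single}\\
\sum_jI(\psi V_j,\chi V_j)=\int m\langle\nabla\psi,\nabla\chi\rangle-(m-2)|\nabla u|^2\psi\chi,\label{eq:trace}\\
(m-1)\int|\nabla u|^2x_j^2=E(u)-2\|Z_j\|^2.\label{eq:stress}
\end{gather}
\end{lem}
\begin{proof}
The first identity in \eqref{eq:eigen} follows from $\Delta Au+|\nabla u|^2Au=0$. For the second, let $h$ be the homogeneous extension of $u$. Then $\p_jh=r^{-1}Z_j$ solves the linearized equation, and $\Delta_{\R^n}(r^{-1}Z_j)=r^{-3}(\Delta_{\Sp^m}Z_j-(m-2)Z_j)$.

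Put $u_a=\langle u,a\rangle$. Testing the equation with $u_a$ gives $\int|\nabla u_a|^2=\int|\nabla u|^2u_a^2$. We also have
$$|V_j|^2=1-u_j^2,\qquad|\nabla V_j|^2=|\nabla u_j|^2+u_j^2|\nabla u|^2,\qquad|\nabla u_a|^2\leqslant(1-u_a^2)|\nabla u|^2.$$
These imply \eqref{eq:single}. They also give $\sum_j|V_j|^2=m$ and $\sum_j|\nabla V_j|^2=2|\nabla u|^2$, so the integrands on the two sides of \eqref{eq:trace} agree pointwise.

Finally, the tensor $|\nabla u|^2g-2u^*g$ is divergence free on $\Sp^m$. Test it with $\xi=x_j\nabla x_j$, for which $\nabla\xi=\nabla x_j\otimes\nabla x_j-x_j^2g$ and $\dv\xi=1-nx_j^2$. The result is \eqref{eq:stress}.
\end{proof}

\section{The first eigenvalue of the Jacobi operator}\label{s:gap}
In this section we prove Theorem \ref{thm:gap}. Let $m\geqslant3$, $0\leqslant\kappa<2$ and $\mu=m-2+\kappa$. Let $u:\Sp^m\rightarrow\Sp^m$ be a non-constant smooth harmonic map with $\lambda_1(u)\geqslant-\mu$. This means that the form
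$$Q(X,Y)=I(X,Y)+\mu\int\langle X,Y\rangle$$
is non-negative. We write $Q(X)=Q(X,X)$. Our task is to show that $u$ is an isometry.

\subsection{Spherical harmonic decomposition}
Set $\bar u=\int u$, $\beta=|\bar u|^2$ and $\omega=1-\beta\in(0,1]$. Write
$$u=\bar u+\sqrt\omega\,(Hx+w),$$
where $H$ is an $n\times n$ matrix and $w$ contains only harmonics of degree at least two. After composing $u$ with isometries on both sides, we may assume that $H=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$ with $\sigma_j\geqslant0$. Define
$$W=\|w\|^2,\qquad\delta=\int|\nabla w|^2-mW,\qquad\eta_j=1-\sigma_j^2,\qquad d_j=\frac mn-\frac{\|Z_j\|^2}{\omega}.$$
All these numbers vanish for an isometry. Since $\int|u|^2=1$, we have $\sum_j\sigma_j^2=n(1-W)$, and hence $E(u)=\omega(m+\delta)$. Therefore
\begin{equation}\label{eq:sums}
\sum_j\eta_j=nW,\qquad\sum_jd_j=-\delta,\qquad\eta_j\leqslant1,\qquad d_j\leqslant\frac mn,\qquad\delta\geqslant(m+2)W.
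\end{equation}

It suffices to prove that $\delta=0$. Indeed, in that case $w=0$, and the even part of the identity $|u|^2=1$ gives $|Hx|=1$ on $\Sp^m$. Thus $H=\mathrm{Id}$, and the odd part gives $\bar u=0$.

\subsection{One test field for each direction}
Following \cite{LiOptimal}, let
$$K_j=\langle\bar u,u\rangle e_j-u_j\bar u,\qquad Y_j=V_j-K_j.$$
Here $K_j=A_ju$ for a skew-symmetric matrix $A_j$ of operator norm $(\beta-\bar u_j^2)^{1/2}$. Hence the number
$$\epsilon_j=\omega^{-1}\big(\beta-\bar u_j^2-\|K_j\|^2\big)$$
is non-negative. Since $\int\langle V_j,K_j\rangle=\beta-\bar u_j^2$, we find
\begin{equation}\label{eq:normY}
\|Y_j\|^2=\omega\Big(1-\frac{\sigma_j^2}{n}-\|w_j\|^2-\epsilon_j\Big).
\end{equation}
By \eqref{eq:eigen}, $K_j$ and $Z_j$ are eigensections with different eigenvalues, so they are orthogonal. Consequently,
\begin{equation}\label{eq:pairing}
\int\langle Y_j,Z_j\rangle=\int\langle\nabla x_j,\nabla u_j\rangle=\frac mn\sqrt\omega\,\sigma_j.
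\end{equation}
Put $c_j=\min\{\sigma_j,\sigma_j^{-1}\}\in[0,1]$, with $c_j=0$ if $\sigma_j=0$. Also put $\eta_j^+=\max\{\eta_j,0\}$ and
$$T_j=3\int|\nabla w_j|^2-\mu\|w_j\|^2\geqslant0,\qquad\text{so that}\qquad\sum_jT_j=3\delta+(3m-\mu)W.$$

\begin{lem}\label{lem:direction}
For every $j$,
\begin{equation}\label{eq:direction}
\omega^{-1}Q(Y_j-c_jZ_j)\leqslant T_j-\delta-(2-\kappa)\eta_j-\kappa(1-\eta_j^+)d_j-\mu\epsilon_j.
\end{equation}
\end{lem}
\begin{proof}
Let $M_j=\|Z_j\|^2/\omega=m/n-d_j$. By \eqref{eq:eigen},
$$Q(Y_j-c_jZ_j)=I(V_j,V_j)+\mu\|Y_j\|^2-2\kappa c_j\int\langle Y_j,Z_j\rangle+\kappa c_j^2\|Z_j\|^2.$$
Insert \eqref{eq:single}, \eqref{eq:normY} and \eqref{eq:pairing}, and use $\sqrt\omega\geqslant\omega$. This gives
\begin{equation}\label{eq:raw}
\omega^{-1}Q(Y_j-c_jZ_j)\leqslant T_j-\delta+\frac{3m-\mu}{n}\sigma_j^2-(m-\mu)-\mu\epsilon_j-\kappa\Big(\frac{2m}{n}c_j\sigma_j-c_j^2M_j\Big).
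\end{equation}
We claim that
\begin{equation}\label{eq:bracket}
\frac{2m}{n}c_j\sigma_j-c_j^2M_j\geqslant\frac mn\sigma_j^2+(1-\eta_j^+)d_j.
\end{equation}
If $\sigma_j\leqslant1$, the two sides are equal. If $\sigma_j>1$, their difference is $(\sigma_j^2-1)(M_j/\sigma_j^2-m/n)$. In this case $\|Y_j\|^2\leqslant m/n$ by \eqref{eq:normY}. The Cauchy--Schwarz inequality in \eqref{eq:pairing} then yields $M_j\geqslant m\sigma_j^2/n$, which proves \eqref{eq:bracket}.

Since $(3m-\mu-\kappa m)/n=m-\mu=2-\kappa$, the lemma follows from \eqref{eq:raw} and \eqref{eq:bracket}.
\end{proof}

Let
$$J=\{j:\eta_j>0\text{ and }d_j>0\},\qquad r=\#J.$$
Summing \eqref{eq:direction} over all $j$ and using \eqref{eq:sums}, we obtain
\begin{equation}\label{eq:all}
0\leqslant\omega^{-1}\sum_jQ(Y_j-c_jZ_j)\leqslant-(m-2-\kappa)\delta+\kappa mW+\kappa\sum_{j\in J}\eta_jd_j-\mu\sum_j\epsilon_j.
\end{equation}
Summing only over $J$, and using $Q\geqslant0$ and $T_j\geqslant0$, we obtain
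\begin{equation}\label{eq:some}
\sum_{j\in J}\big((2-\kappa)\eta_j+\kappa(1-\eta_j)d_j\big)\leqslant(3-r)\delta+(3m-\mu)W.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap} under condition \eqref{eq:condition}]
If $r\geqslant1$, then \eqref{eq:some} and \eqref{eq:sums} give
$$\sum_{j\in J}\eta_jd_j\leqslant\frac mn\cdot\frac{2\delta+(3m-\mu)W}{2-\kappa}\leqslant\frac mn\cdot\frac{4m+6-\kappa}{(2-\kappa)(m+2)}\,\delta.$$
The same bound is trivial if $r=0$. On the other hand, \eqref{eq:all} and \eqref{eq:sums} give
$$\frac{m^2-4-2\kappa(m+1)}{m+2}\,\delta\leqslant\kappa\sum_{j\in J}\eta_jd_j.$$
By \eqref{eq:condition}, these two inequalities force $\delta=0$.
\end{proof}

\subsection{Links of dimension five}
We now take $m=5$, $n=6$, $\kappa=1$ and $\mu=4$. Let $W_{\ev}$ and $W_{\od}$ be the squared norms of the even and odd parts of $w$. The harmonics of degrees two and three have eigenvalues $12$ and $21$, so
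\begin{equation}\label{eq:parity}
W=W_{\ev}+W_{\od},\qquad\delta\geqslant7W_{\ev}+16W_{\od}.
\end{equation}
We first need a lower bound for the last sum in \eqref{eq:all}.

\begin{lem}\label{lem:mean}
We have $\sum_j\epsilon_j\geqslant\frac43\beta$.
\end{lem}
\begin{proof}
Assume $\bar u\ne0$ and let $a=\bar u/|\bar u|$. Since $\sum_j|K_j|^2=\beta+4\langle\bar u,u\rangle^2$,
$$\omega\sum_j\epsilon_j=4\Big(\beta-\int\langle\bar u,u\rangle^2\Big)=4\beta\Big(\omega-\int\langle u-\bar u,a\rangle^2\Big).$$
By \eqref{eq:single} and \eqref{eq:normY}, we have $0\leqslant\sum_jQ(Y_j)\leqslant-3E(u)+20\omega$. The Poincar\'e inequality and \eqref{eq:single} then give
$$\int\langle u-\bar u,a\rangle^2\leqslant\frac15\int|\nabla\langle u,a\rangle|^2\leqslant\frac{E(u)}{10}\leqslant\frac23\omega.$$
The lemma follows.
\end{proof}

The next proposition improves \eqref{eq:all}. The gain is the term $-\frac{29}{36}D$.

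\begin{prop}\label{prop:multiplier}
Let $D=\sum_{j\in J}d_j^2$. There is a function $f$ on $\Sp^5$ with $\|f\|^2\leqslant\frac{5}{576}D$ such that
\begin{equation}\label{eq:improved}
\begin{aligned}
2\delta-5W\leqslant{}&\sum_{j\in J}\Big(\eta_jd_j+\frac{(1-\eta_j)d_j}{24}\Big)-\frac{29}{36}D-\Big(\frac{16}{3}-\frac32D\Big)\beta\\
&+40\|f\|\sqrt{\beta W_{\ev}}+14\|f\|\sqrt{W_{\od}}.
\end{aligned}
\end{equation}
\end{prop}
\begin{proof}
Let $s=\frac16\sum_{j\in J}d_j\geqslant0$. Set $\gamma_j=(d_j-s)/2$ for $j\in J$, and $\gamma_j=-s/2$ for $j\notin J$. Then $\sum_j\gamma_j=0$, so
$$f=\sum_j\gamma_jx_j^2$$
is a spherical harmonic of degree two. Using \eqref{eq:moments}, \eqref{eq:sums} and $36s^2\geqslant D$, we compute
\begin{equation}\label{eq:f}
\int fx_j^2=\frac{\gamma_j}{24},\qquad\|f\|^2=\frac{D-6s^2}{96}\leqslant\frac{5D}{576},\qquad\sum_j\gamma_jd_j=\frac{D+s\delta}{2}\geqslant\frac D2.
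\end{equation}
We test $Q$ with
$$X_j=Y_j-c_jZ_j+\sqrt\omega\,fV_j.$$
Expanding the squares,
\begin{equation}\label{eq:expansion}
0\leqslant\omega^{-1}\sum_jQ(X_j)=\omega^{-1}\sum_jQ(Y_j-c_jZ_j)+S_1+S_2+S_3+S_4,
\end{equation}
where
\begin{align*}
S_1&=\sum_jQ(fV_j),&S_2&=\frac{2}{\sqrt\omega}\sum_jQ(V_j,fV_j),\\
S_3&=-\frac{2}{\sqrt\omega}\sum_jQ(K_j,fV_j),&S_4&=-\frac{2}{\sqrt\omega}\sum_jc_jQ(Z_j,fV_j).
\end{align*}

By \eqref{eq:trace} and \eqref{eq:f},
$$S_1=\int5|\nabla f|^2+20f^2-3|\nabla u|^2f^2\leqslant80\|f\|^2\leqslant\frac{25}{36}D.$$

The stress-energy identity \eqref{eq:stress} gives $\int|\nabla u|^2f=\frac\omega2\sum_j\gamma_jd_j$. Since $\int f=0$ and $\sqrt\omega\geqslant1-\beta$, it follows from \eqref{eq:trace} and \eqref{eq:f} that
$$S_2=-\frac{6}{\sqrt\omega}\int|\nabla u|^2f=-3\sqrt\omega\sum_j\gamma_jd_j\leqslant-\frac32(1-\beta)D.$$

Next, $I(K_j,\cdot)=0$ and $\sum_j\langle K_j,V_j\rangle=5\langle\bar u,u\rangle$. As $f$ is even and orthogonal to constants,
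$$S_3=-40\int f\langle\bar u,w\rangle\leqslant40\|f\|\sqrt{\beta W_{\ev}}.$$

Finally, \eqref{eq:eigen} gives $Q(Z_j,fV_j)=\int f\langle\nabla x_j,\nabla u_j\rangle$. We have $\dv(f\nabla x_j)=2\gamma_jx_j-7x_jf$, and $w_j$ is orthogonal to $x_j$. Integrating the term containing $w_j$ by parts, we get
$$Q(Z_j,fV_j)=\sqrt\omega\Big(-\frac{\sigma_j\gamma_j}{24}+7\int fx_jw_j\Big).$$
Observe that $c_j\sigma_j=1-\eta_j^+\geqslant0$ and $\sum_jc_j^2x_j^2\leqslant1$, and that $fx_j$ is odd. Hence
$$S_4=\frac1{12}\sum_j\gamma_j(1-\eta_j^+)-14\int f\sum_jc_jx_jw_j\leqslant\frac1{24}\sum_{j\in J}(1-\eta_j)d_j+14\|f\|\sqrt{W_{\od}}.$$
Substituting these four estimates, \eqref{eq:all} and Lemma \ref{lem:mean} into \eqref{eq:expansion} proves \eqref{eq:improved}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gap} for $(m,\kappa)=(5,1)$]
In this case \eqref{eq:some} reads
\begin{equation}\label{eq:some5}
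\sum_{j\in J}\big(\eta_j+(1-\eta_j)d_j\big)\leqslant(3-r)\delta+11W.
\end{equation}
By \eqref{eq:all} and $W\leqslant\delta/7$, we have $\frac97\delta\leqslant\sum_{j\in J}\eta_jd_j$. If $r=0$, this gives $\delta=0$. If $r\geqslant4$, then \eqref{eq:some5} bounds the last sum by $11W-\delta\leqslant\frac47\delta$, and again $\delta=0$.

It remains to exclude $1\leqslant r\leqslant3$. In that case $0<D\leqslant25r/36$. Put $\ell=(7r-5)/3$. We claim that
\begin{equation}\label{eq:absorb}
40\|f\|\sqrt{\beta W_{\ev}}\leqslant\Big(\frac{16}{3}-\frac32D\Big)\beta+\ell W_{\ev}.
\end{equation}
By the arithmetic-geometric mean inequality, it is enough that $1600\|f\|^2\leqslant4\ell(\frac{16}{3}-\frac32D)$. In view of the bounds on $\|f\|^2$ and $D$, this follows from
$$3125\,r\leqslant18(128-25r)(7r-5).$$
For $r=1,2,3$ the right-hand side equals $3708$, $12636$, $15264$, respectively. This proves \eqref{eq:absorb}. We also have
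$$14\|f\|\sqrt{W_{\od}}\leqslant12W_{\od}+\frac{49}{12}\|f\|^2\leqslant12W_{\od}+\frac{245}{6912}D,\qquad\frac{29}{36}-\frac{245}{6912}=\frac{5323}{6912}>\frac34.$$
Thus \eqref{eq:improved} implies
\begin{equation}\label{eq:upper}
2\delta-5W-\ell W_{\ev}-12W_{\od}<\sum_{j\in J}\Big(\eta_jd_j+\frac{(1-\eta_j)d_j}{24}-\frac34d_j^2\Big).
\end{equation}
On the other hand, by \eqref{eq:parity},
$$2\delta-5W-\frac{(3-r)\delta+11W}{3}=\Big(1+\frac r3\Big)\delta-\frac{26}{3}W\geqslant\ell W_{\ev}+\frac{16r+22}{3}W_{\od}.$$
Since $(16r+22)/3>12$, this and \eqref{eq:some5} show that the left-hand side of \eqref{eq:upper} is at least $\frac13\sum_{j\in J}(\eta_j+(1-\eta_j)d_j)$. Moving this sum to the right-hand side, we arrive at
$$0<-\sum_{j\in J}\Big[\frac34\,\eta_j\Big(d_j-\frac23\Big)^2+(1-\eta_j)\Big(\frac{7}{24}d_j+\frac34d_j^2\Big)\Big].$$
Every bracket is non-negative, because $0<\eta_j\leqslant1$ and $d_j>0$ on $J$. This is a contradiction.
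\end{proof}

\begin{rmk}
The case $n=7$ of Theorem \ref{thm:main} would require $(m,\kappa)=(6,\frac94)$. The coefficient $2-\kappa$ in \eqref{eq:some} is then negative, so that inequality no longer controls $\eta_j$. The difficulty is visible on the cylindrical map $(x'/|x'|,0)$ from $\R^6\times\R$ to $\Sp^6$. This map is unstable, but its link has energy exactly $25/4=\mu$, so the constant section $e_7$ does not detect the instability. For $n=7$, Theorem \ref{thm:gap} shows only that the link of a non-constant, non-radial stable cone, if it is smooth, has $-\frac{25}{4}\leqslant\lambda_1<-\frac{29}{6}$.
\end{rmk}

\section{Entire maps asymptotic to the radial projection}\label{s:infinity}
In this section we prove Theorem \ref{thm:infinity}, so now $m=n-1\geqslant2$. Constants $c,C>0$ may change from line to line.

\subsection{Maps close to an isometry}
For $\varphi\in H^1(\Sp^m,\Sp^m)$, set
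$$\varrho(\varphi)^2=\min_{\mathscr O\in O(n)}\int|\nabla(\varphi-\mathscr Ox)|^2+|\varphi-\mathscr Ox|^2.$$

\begin{lem}\label{lem:coercive}
There are $\epsilon_0,c,C>0$, depending only on $m$, such that if $\varrho(\varphi)\leqslant\epsilon_0$, then
$$c\,\varrho(\varphi)^2\leqslant E(\varphi)-m+C\Big|\int|\nabla\varphi|^2x\Big|^2.$$
\end{lem}
\begin{proof}
Write $\varphi=\bar\varphi+Hx+w$, where $w$ contains the harmonics of degree at least two. The integral defining $\varrho$ equals $E(\varphi)+m+2-2\tr(\mathscr O^TH)$. After rotating the target, the minimum is attained at $\mathscr O=\mathrm{Id}$. Then $H$ is symmetric and non-negative, and $|H|^2\leqslant n$. Since $||Hx|-1|\leqslant|\bar\varphi+w|$,
$$|H-\mathrm{Id}|\leqslant|H^2-\mathrm{Id}|\leqslant C\big\||Hx|^2-1\big\|\leqslant C\|\bar\varphi+w\|.$$
Moreover,
$$E(\varphi)-m+m|\bar\varphi|^2=\int|\nabla w|^2-m|w|^2\geqslant c\|w\|_{H^1}^2.$$
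Together these give
\begin{equation}\label{eq:coercive}
c\,\varrho(\varphi)^2\leqslant E(\varphi)-m+(m+1)|\bar\varphi|^2.
\end{equation}
Let $v=\varphi-x$, so that $\langle v,x\rangle=-|v|^2/2$. Expanding $|\nabla\varphi|^2$ and integrating by parts, we find
$$\int|\nabla\varphi|^2x=-2\bar\varphi+\int\big(|\nabla v|^2-n|v|^2\big)x.$$
Hence $|\bar\varphi|\leqslant\frac12|\int|\nabla\varphi|^2x|+C\varrho(\varphi)^2$. Insert this into \eqref{eq:coercive}. For small $\epsilon_0$ the term $C\varrho(\varphi)^4$ can be absorbed.
\end{proof}

\subsection{Blow-down limits}
From now on $u$ is as in Theorem \ref{thm:infinity}. We write $\Theta=\Theta_u$ and $\theta=\Theta_p(0,1)=m/(m-1)$. By \eqref{eq:monotonicity}, for every $y$ the function $\Theta(y,R)$ is non-decreasing in $R$ and tends to $\theta$ as $R\rightarrow\infty$.

Suppose that $u$ is smooth near $\p B_R(y)$, and put
$$\varphi(x)=u(y+Rx),\qquad K=\int\big|R\,\p_\nu u(y+Rx)\big|^2.$$
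Stationarity, tested with cutoffs of dilations and translations, gives
\begin{gather}
(m-1)\Theta(y,R)=E(\varphi)-K,\qquad R\,\p_R\Theta(y,R)=2K,\label{eq:pohozaev}\\
\int_{\p B_R(y)}|\nabla u|^2\nu=2\int_{\p B_R(y)}\langle\p_\nu u,\nabla u\rangle.\label{eq:balance}
\end{gather}

\begin{lem}\label{lem:blowdown}
For every sequence $R_i\rightarrow\infty$, a subsequence of $u(R_i\,\cdot)$ converges to $\mathscr Op$ for some $\mathscr O\in O(n)$, both in $H^1_{\loc}(\R^n)$ and smoothly on compact subsets of $\R^n\setminus\{0\}$. In particular, $u$ is smooth outside a ball.
\end{lem}
\begin{proof}
Let $F(R)=\min_{\mathscr O}\|u(R\,\cdot)-\mathscr Op\|_{H^1(B_1)}$. By Proposition \ref{prop:known}(1) and a diagonal argument, it suffices to show that $F(R)\rightarrow0$ as $R\rightarrow\infty$. The function $F$ is continuous and has lower limit zero. If it does not tend to zero, then for every small $\epsilon>0$ there are $R_i\rightarrow\infty$ with $F(R_i)=\epsilon$.

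After passing to a subsequence, $u_i=u(R_i\,\cdot)$ converges weakly in $H^1_{\loc}$ to a map $h$, which is $0$-homogeneous by \eqref{eq:monotonicity}. If $\epsilon$ is small, Proposition \ref{prop:known}(1) applies to $u_i$ on balls of a fixed small radius centered on $\p B_{1/2}$. So the convergence is smooth near $\p B_{1/2}$, and the link $\varphi$ of $h$ is smooth. Passing to the limit in \eqref{eq:pohozaev} and \eqref{eq:balance} on this sphere yields
$$E(\varphi)=m,\qquad\int|\nabla\varphi|^2x=0.$$
The first identity shows that the energy of $u_i$ on $B_1$ converges to that of $h$. Hence $u_i\rightarrow h$ strongly in $H^1(B_1)$, and $\min_{\mathscr O}\|h-\mathscr Op\|_{H^1(B_1)}=\epsilon$. By homogeneity, $0<\varrho(\varphi)\leqslant C\epsilon$. For small $\epsilon$ this contradicts Lemma \ref{lem:coercive}.
\end{proof}

\subsection{Decay on centered spheres}
For each $R>0$, choose a point $y(R)$ which maximizes $\Theta(\cdot,R)$ on $\{|y|\leqslant R/2\}$. Put
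$$G(R)=\theta-\Theta(y(R),R).$$
This function is non-negative and non-increasing. For large $R$, let $\varphi_R$ and $K(R)$ denote the map $\varphi$ and the number $K$ attached to the sphere $\p B_R(y(R))$.

\begin{prop}\label{prop:decay}
We have $y(R)/R\rightarrow0$ and $\min_{\mathscr O}\|\varphi_R-\mathscr Ox\|_{C^1}\rightarrow0$ as $R\rightarrow\infty$. Moreover, there is a sequence $R_i\rightarrow\infty$ such that $R_i^{n-2}\varrho(\varphi_{R_i})^2\rightarrow0$.
\end{prop}
\begin{proof}
Let $z$ be a subsequential limit of $y(R)/R$. Since $\Theta(y(R),R)\geqslant\Theta(0,R)\rightarrow\theta$, Lemma \ref{lem:blowdown} gives $\Theta_p(z,1)\geqslant\theta$. By \eqref{eq:monotonicity} applied to $p$, we have $(x-z)\cdot\nabla p=0$ outside $B_1(z)$. This forces $z=0$. Thus $y(R)/R\rightarrow0$. Lemma \ref{lem:blowdown} now gives the $C^1$ statement, and also $K(R)\rightarrow0$.

For large $R$ the maximum is attained at an interior point. Differentiating in $y$, we get
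$$\int_{\p B_R(y(R))}|\nabla u|^2\nu=0,\qquad\text{and hence}\qquad\Big|\int|\nabla\varphi_R|^2x\Big|\leqslant K(R).$$
By \eqref{eq:pohozaev}, $E(\varphi_R)-m=K(R)-(n-2)G(R)$. Lemma \ref{lem:coercive} therefore implies, for large $R$,
\begin{equation}\label{eq:key}
c\,\varrho(\varphi_R)^2+(n-2)G(R)\leqslant K(R)+CK(R)^2\leqslant\frac43K(R).
\end{equation}

For $R'>R$ we have $G(R')\leqslant\theta-\Theta(y(R),R')$, with equality at $R'=R$. So at every large $R$ where $G$ is differentiable, \eqref{eq:pohozaev} and \eqref{eq:key} give
$$RG'(R)\leqslant-2K(R)\leqslant-\alpha G(R),\qquad\alpha=\frac32(n-2).$$
Since $G$ is non-increasing, the singular part of its derivative is non-positive, and these inequalities can be integrated. We obtain
$$G(R)\leqslant CR^{-\alpha},\qquad2\log2\,\inf_{[R,2R]}K\leqslant G(R).$$
Thus $K(R_i)\leqslant CR_i^{-\alpha}$ along some sequence $R_i\rightarrow\infty$. As $\alpha>n-2$, the last assertion follows from \eqref{eq:key}.
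\end{proof}

\subsection{Proof of Theorem \ref{thm:infinity}}
For a vector field $U$ on a subset of $\R^n$, let
$$N(\nabla U)=(\dv U)^2-\tr\big((\nabla U)^2\big),\qquad\mathcal P(U)=(n-2)|\nabla U|^2-N(\nabla U).$$
The integral of $N(\nabla U)$ over a ball depends only on the trace of $U\in H^1$. Suppose $|U|=1$. Then $\nabla U$ takes values in $U^\perp$. Let $A$ be its restriction to $U^\perp$, with trace-free symmetric part $A^{s}$ and skew part $A^{a}$. A direct computation gives Lin's inequality \cite{Lin} in the form
\begin{equation}\label{eq:lin}
\mathcal P(U)=m|A^{s}|^2+(m-2)|A^{a}|^2+(m-1)|\nabla_UU|^2\geqslant0.
\end{equation}

\emph{Step 1: equality holds in \eqref{eq:lin}.} Take $R_i$ from Proposition \ref{prop:decay}, and write $y_i=y(R_i)$ and $\varrho_i=\varrho(\varphi_{R_i})$. Let $\mathscr O_i$ attain the minimum defining $\varrho_i$. We may assume that $\mathscr O_i\rightarrow\mathscr O$. The map $U_i=\mathscr O_i^Tu(y_i+R_i\,\cdot)$ has trace $x+v_i$ on $\p B_1$, where $\|v_i\|_{H^1}=\varrho_i$ and $\langle v_i,x\rangle=-|v_i|^2/2$. Denote the harmonic extension of $v_i$ by $\tilde v_i$. Then
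$$\int_{B_1}N(\nabla U_i)=\int_{B_1}\big(nm+2m\dv\tilde v_i+N(\nabla\tilde v_i)\big)\geqslant m|\Sp^m|-C\varrho_i^2.$$
On the other hand, $\Theta\leqslant\theta$ gives $(n-2)\int_{B_1}|\nabla U_i|^2\leqslant m|\Sp^m|$. Subtracting and scaling back,
$$\int_{B_{R_i}(y_i)}\mathcal P(\mathscr O_i^Tu)\leqslant CR_i^{n-2}\varrho_i^2\rightarrow0.$$
The integrand is non-negative and the balls exhaust $\R^n$. Hence $U=\mathscr O^Tu$ satisfies $\mathcal P(U)=0$ almost everywhere. By \eqref{eq:lin},
\begin{equation}\label{eq:equality}
\nabla_UU=0\quad\text{and}\quad A^{s}=0\qquad\text{wherever }U\text{ is smooth}.
\end{equation}

\emph{Step 2: the map $U$ is radial outside a ball.} We follow the straight integral curves of $U$, a device also used in \cite{SLi} for the Dirichlet problem in a ball. Fix $i$ so large that $U$ is smooth near the complement of $B=B_{R_i}(y_i)$, and $U|_{\p B}$ is $C^1$-close to the outer normal. Then $U|_{\p B}$ is a diffeomorphism onto $\Sp^m$. For $z\in\p B$, the ray $z+tU(z)$, $t\geqslant0$, stays outside $B$. By \eqref{eq:equality} and uniqueness for ordinary differential equations, $U$ is constant along this ray.

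Parametrizing the rays by their directions, we find a smooth tangent vector field $b$ on $\Sp^m$ such that
$$U(b(\xi)+t\xi)=\xi\qquad\text{for all }\xi\in\Sp^m\text{ and all large }t.$$
Differentiate in $\xi$ and use $\nabla_UU=0$. This gives
$$A=(t+\nabla b)^{-1}=t^{-1}-t^{-2}\nabla b+O(t^{-3})\qquad\text{on }\xi^\perp,$$
where $\nabla b$ is the covariant derivative. Since $A^{s}=0$ for all large $t$, the field $b$ is conformal Killing. As $m\geqslant2$, there are $x_0\in\R^n$ and a skew-symmetric matrix $S$ with $b(\xi)=x_0-\langle x_0,\xi\rangle\xi+S\xi$.

It follows that $U(x_0+(t+S)\xi)=\xi$ for all large $t$. Solving $(t+S)\xi=\rho\zeta$ for large $\rho$ and $\zeta\in\Sp^m$ by the implicit function theorem, we obtain
$$U(x_0+\rho\zeta)=\zeta-\rho^{-1}S\zeta+O(\rho^{-2}),\qquad\p_\rho U=\rho^{-2}S\zeta+O(\rho^{-3}).$$
The harmonic map equation implies that $U\wedge\nabla U$ is weakly divergence free on all of $\R^n$. Hence $\int_{\p B_\rho(x_0)}U\wedge\p_\rho U=0$ for large $\rho$. Divide by $\rho^{n-3}$ and let $\rho\rightarrow\infty$. We get $\int\zeta\wedge S\zeta=0$, so $S=0$ by \eqref{eq:moments}. Thus $U=p(\cdot-x_0)$ outside a ball.

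\emph{Step 3: conclusion.} By Proposition \ref{prop:known}(1), the closed set $\sing u\cup\{x_0\}$ has zero $\mathcal H^{n-2}$ measure, so its complement is connected. Both $U$ and $p(\cdot-x_0)$ are real analytic there, being smooth solutions of an analytic elliptic system. Therefore $u=\mathscr Op(\cdot-x_0)$ almost everywhere. Since $p$ is a blow-down of $u$, we have $\mathscr O=\mathrm{Id}$.\qed

\section{Proof of main results}\label{s:proofs}
The remaining statements all rest on the following classification.

\begin{prop}\label{prop:cones}
Let $4\leqslant n\leqslant6$. Every non-constant $0$-homogeneous stable stationary harmonic map $h:\R^n\rightarrow\Sp^{n-1}$ equals $\mathscr Op$ for some $\mathscr O\in O(n)$.
\end{prop}
\begin{proof}
The set $\sing h$ is invariant under dilations, and has dimension zero by Proposition \ref{prop:known}(3). So the link $u$ of $h$ is a smooth non-constant harmonic self-map of $\Sp^m$, where $m=n-1\in\{3,4,5\}$. Proposition \ref{prop:known}(4) gives $\lambda_1(u)\geqslant-(m-1)^2/4$. By Theorem \ref{thm:gap}, $u$ is an isometry.
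\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $x_0\in\sing u$. By \eqref{eq:monotonicity} and Proposition \ref{prop:known}(2), every blow-up sequence at $x_0$ subconverges strongly to a $0$-homogeneous stable stationary harmonic map. The limit is non-constant by Proposition \ref{prop:known}(1), so it equals $\mathscr Op$ by Proposition \ref{prop:cones}.

Suppose singular points $x_i\ne x_0$ converge to $x_0$, and blow up at the scales $|x_i-x_0|$. The limit is smooth near the unit sphere. By Proposition \ref{prop:known}(1), so are the rescaled maps for large $i$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:strata}]
We use the standard stratification of the singular set \cite[Section 3.4]{SimonBook}, whose proof needs only \eqref{eq:monotonicity} and Proposition \ref{prop:known}(1),(2). It states that, outside a set of dimension at most $n-k-2$, each singular point has a non-constant tangent map $h$ which is invariant under translations along a subspace of dimension $n-k-1$.

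After a rotation, $h(x',x'')=h_0(x')$ with $x'\in\R^{k+1}$. Testing with fields of product form shows that $h_0$ is stationary harmonic. Testing the stability of $h$ with $X(x')\chi(x''/L)$, where $\chi$ is a cutoff function, and letting $L\rightarrow\infty$ shows that $h_0$ is stable. Proposition \ref{prop:cones} now applies to $h_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:liouville}]
The pointwise identity behind \eqref{eq:trace} also holds on $\R^n$. Stability therefore gives
$$(n-3)\int_{\R^n}|\nabla u|^2\psi^2\leqslant(n-1)\int_{\R^n}|\nabla\psi|^2\qquad\text{for all }\psi\in C_c^\infty(\R^n).$$
Hence $\Theta_u(0,R)$ is bounded. By Proposition \ref{prop:known}(2) and \eqref{eq:monotonicity}, some sequence $u(R_j\,\cdot)$ with $R_j\rightarrow\infty$ converges strongly in $H^1_{\loc}$ to a $0$-homogeneous stable stationary harmonic map $h$. If $h$ is constant, then $\Theta_u(0,R)=0$ for all $R$ by monotonicity, and $u$ is constant. Otherwise $h=\mathscr Op$ by Proposition \ref{prop:cones}, and Theorem \ref{thm:infinity} applies to $\mathscr O^Tu$.
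\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} F. J. Almgren and E. H. Lieb, \emph{Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds}, Ann. of Math. (2) \textbf{128} (1988), 483--530.
\bibitem{BC} P. Bizo\'n and T. Chmaj, \emph{Harmonic maps between spheres}, Proc. Roy. Soc. London Ser. A \textbf{453} (1997), 403--415.
\bibitem{BCL} H. Brezis, J.-M. Coron and E. H. Lieb, \emph{Harmonic maps with defects}, Comm. Math. Phys. \textbf{107} (1986), 649--705.
\bibitem{CG} J.-M. Coron and R. Gulliver, \emph{Minimizing $p$-harmonic maps into spheres}, J. Reine Angew. Math. \textbf{401} (1989), 82--100.
\bibitem{Evans} L. C. Evans, \emph{Partial regularity for stationary harmonic maps into spheres}, Arch. Rational Mech. Anal. \textbf{116} (1991), 101--113.
\bibitem{GGZ} M. Gianocca, A. Guerra and D. Ziener, \emph{Minimizing tangent maps into complex projective space}, arXiv:2610.13214 (2026).
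\bibitem{HW} M.-C. Hong and C. Wang, \emph{On the singular set of stable-stationary harmonic maps}, Calc. Var. Partial Differential Equations \textbf{9} (1999), 141--156.
\bibitem{JK} W. J\"ager and H. Kaul, \emph{Rotationally symmetric harmonic maps from a ball into a sphere and the regularity problem for weak solutions of elliptic systems}, J. Reine Angew. Math. \textbf{343} (1983), 146--161.
\bibitem{SLi} S. Li, \emph{The hedgehog uniquely minimises every $p$-energy}, arXiv:2609.13979 (2026).
\bibitem{LiGeneric} X. Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994 (2026).
\bibitem{LiOptimal} X. Li, \emph{Optimal regularity of stable harmonic maps to spheres}, arXiv:2608.20272 (2026).
\bibitem{Lin} F.-H. Lin, \emph{A remark on the map $x/|x|$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 529--531.
\bibitem{LW} F.-H. Lin and C. Wang, \emph{Stable stationary harmonic maps to spheres}, Acta Math. Sin. (Engl. Ser.) \textbf{22} (2006), 319--330.
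\bibitem{MP} V. Millot and A. Pisante, \emph{Symmetry of local minimizers for the three-dimensional Ginzburg--Landau functional}, J. Eur. Math. Soc. \textbf{12} (2010), 1069--1096.
\bibitem{Nak06} T. Nakajima, \emph{Singular points of harmonic maps from 4-dimensional domains into 3-spheres}, Duke Math. J. \textbf{132} (2006), 531--543.
\bibitem{Nak09} T. Nakajima, \emph{A remark on instability of harmonic maps between spheres}, Pacific J. Math. \textbf{240} (2009), 363--369.
\bibitem{SU82} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.
\bibitem{SU84} R. Schoen and K. Uhlenbeck, \emph{Regularity of minimizing harmonic maps into the sphere}, Invent. Math. \textbf{78} (1984), 89--100.
\bibitem{Simon} L. Simon, \emph{Asymptotics for a class of nonlinear evolution equations, with applications to geometric problems}, Ann. of Math. (2) \textbf{118} (1983), 525--571.
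\bibitem{SimonBook} L. Simon, \emph{Theorems on regularity and singularity of energy minimizing maps}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, Basel, 1996.
\bibitem{Xin} Y. L. Xin, \emph{Some results on stable harmonic maps}, Duke Math. J. \textbf{47} (1980), 609--613.
\end{thebibliography}
\end{document}
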